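\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\cod}{\mathrm{cod}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Fi}{\mathrm{Fi}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\par\medskip\textbf{Step (#1).\,} #2\par\medskip}

\begin{document}

\title[Qian's conjecture on element orders and codegrees]{A proof of Qian's conjecture on element orders and codegrees}
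\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an irreducible complex character $\chi$ of a finite group $G$, put $\cod(\chi)=|G:\ker\chi|/\chi(1)$. We prove that the order of every element of $G$ divides $\cod(\chi)$ for some such $\chi$. This settles a conjecture of Qian, Problem 20.78 of the Kourovka Notebook. The main step is to show that, for every factor set of $G$ and every $g\in G$, some irreducible projective representation with this factor set has degree dividing $|G|/o(g)$.
\end{abstract}

\maketitle

\section{Introduction}

Apart from the algebraic groups, which are written in calligraphic letters, all groups in this paper are finite. We write $\Irr(G)$ for the set of irreducible complex characters of a group $G$, and $o(g)$ for the order of $g\in G$. Following Qian, Wang and Wei \cite{QWW}, we call $\cod(\chi)=|G:\ker\chi|/\chi(1)$ the codegree of $\chi\in\Irr(G)$, and we denote the set of these numbers by $\cod(G)$.

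A basic question is how much of the structure of $G$ can be read from $\cod(G)$. Bahri, Akhlaghi and Khosravi \cite{BAK} showed that this set determines each simple group $\PSL(2,q)$, and conjectured the same for all non-abelian simple groups (see \cite{HM,TV} for later work). For an arbitrary group, the expected link is with the orders of the elements. If $G$ is abelian, then $\cod(G)$ is exactly the set of element orders. In general Qian asked in \cite{Q0}, and conjectured in \cite{Q}, the following (see also \cite[Problem 20.78]{Kou}).

\smallskip

{\bf Qian's Conjecture.} For every element $g$ of a finite group $G$, some member of $\cod(G)$ is divisible by $o(g)$.

\smallskip

Isaacs \cite{Is2} proved this when $o(g)$ is square-free. Qian \cite{Q} proved it for solvable groups, and Chen and Navarro \cite{CN} extended his theorem to Brauer characters. Giannelli \cite{Gi} treated the symmetric and alternating groups, and Madanha \cite{Ma} the almost simple groups. The strongest result for non-solvable groups is due to Akhlaghi, Pacifici and Sanus \cite{APS}. They proved the conjecture for groups with trivial Fitting subgroup, and showed that a minimal counterexample has an abelian socle. Here we prove the conjecture in full.

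\smallskip

{\bf Main Theorem.} Let $G$ be a finite group and $g\in G$. Then there exists $\chi\in\Irr(G)$ such that $o(g)$ divides $\cod(\chi)$ and $\gen{g}\cap\ker\chi=1$.

\smallskip

The difficulty with an abelian socle is that its characters need not extend to their inertia groups. One is therefore led to projective representations of an arbitrary group with an arbitrary factor set, and most of the paper is devoted to the following result about them.

\begin{theorem}\label{relative}
Let $N\unlhd G$ and $\theta\in\Irr(N)$, and suppose that $g\in G$ fixes $\theta$. Then there exists $\chi\in\Irr(G)$ lying over $\theta$ such that $\chi(1)/\theta(1)$ divides $|G:N\gen{g}|$.
\end{theorem}

Applied to a Schur cover, this says that for every factor set $\alpha$ of a group $G$ and every $g\in G$, there is an irreducible $\alpha$-representation of degree dividing $|G|/o(g)$. The divisibility is easy to obtain for one prime at a time, by inducing from $N\gen{g}$. The point is that a single character works for all primes.

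The plan of working over a character of the socle and comparing degrees with the index of a subgroup comes from the earlier papers \cite{Q,CN,APS}, and our use of Glauberman's lemma is close to the treatment of $\PSL(2,3^f)$ in \cite{APS}. We reduce both theorems to one statement on quasisimple groups, Theorem \ref{quasi}. It does not ask for an invariant character. Instead it controls the product of the degree of a character and the length of its orbit under an automorphism. Its proof uses the classification of finite simple groups. The groups of Lie type are treated uniformly with semisimple characters, while for the sporadic groups and the exceptional covers we need little more than the element orders. No character tables or computer calculations are used.

If $H\leq G$ and $\mu\in\Irr(H)$, then $\Irr(G|\mu)$ is the set of irreducible characters of $G$ lying over $\mu$. For a prime $p$, the subscripts $p$ and $p'$ indicate the $p$-part and the $p'$-part of an integer, an element or an abelian group. If $\sigma$ is an automorphism of $N$, or an element normalizing $N$, then
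\[
m_\sigma(\theta)=\text{the length of the $\gen{\sigma}$-orbit of }\theta\in\Irr(N).
\]
Other notation is as in \cite{Is}.

\section{Preliminaries}

We begin with some known results. Two facts will be used without further comment. If $Z\leq\bZ(G)$, then $\chi(1)$ divides $|G:Z|$ for all $\chi\in\Irr(G)$. If $N\unlhd G=N\gen{g}$ and $\theta\in\Irr(N)$, then every member of $\Irr(G|\theta)$ has degree $m_g(\theta)\theta(1)$ and vanishes outside the inertia group of $\theta$. (See \cite[6.11, 6.15, 6.17 and 11.22]{Is}.)

\begin{lemma}[{\cite[11.24, 11.26 and 11.28]{Is}}]\label{triple}
Let $N\unlhd G$ and let $\theta\in\Irr(N)$ be $G$-invariant. Then there are a group $G^*$, a subgroup $Z\leq\bZ(G^*)$ with $G^*/Z\cong G/N$, a faithful $\lambda\in\Irr(Z)$, and a bijection $\chi\mapsto\chi^*$ from $\Irr(G|\theta)$ to $\Irr(G^*|\lambda)$ such that $\chi^*(1)=\chi(1)/\theta(1)$.
\end{lemma}

\begin{lemma}[Brauer]\label{brauer}
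Let $\chi\in\Irr(G)$ and $y\in G$ with $\chi(y)\neq0$. If $r$ is a prime and $o(y)_r\leq r^2$, then $o(y)_r$ divides $|G|/\chi(1)$.
\end{lemma}

\begin{proof}
Write $(|G|/\chi(1))_r=r^d$. We may assume that $d\leq1$. Then the defect groups of the $r$-block of $\chi$ have order $r^d$, by \cite[Theorem 3.18]{Na} and \cite[Theorem 3]{Br}. One of them contains $y_r$, by \cite[Corollary 5.9]{Na}.
\end{proof}

\begin{lemma}[Deligne--Lusztig]\label{DL}
Let $\cH$ be a connected reductive group in characteristic $p$ with connected centre, $F$ a Steinberg endomorphism of $\cH$, and $\cT$ an $F$-stable maximal torus. For $\varphi\in\Irr(\cT^F)$, the virtual character $R_\cT^\cH(\varphi)$ has a unique irreducible constituent $\rho_\varphi$ with non-zero average on the regular unipotent elements of $\cH^F$. Moreover, the following hold.
\begin{itemize}
\item[(i)] $\rho_\varphi(1)$ divides $|\cH^F:\cT^F|_{p'}$, and $\rho_\varphi$ lies over the restriction of $\varphi$ to $\bZ(\cH)^F$.
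\item[(ii)] If $\tau$ is a bijective endomorphism of $\cH$ which commutes with $F$ and stabilizes $\cT$, then $\rho_\varphi\circ\tau=\rho_{\varphi\circ\tau}$.
\item[(iii)] $\rho_{\beta\varphi}=\beta\rho_\varphi$ for all $\beta\in\Irr(\cH^F/[\cH,\cH]^F)$, and $\rho_\varphi$ is principal only if $\varphi$ is principal.
\end{itemize}
\end{lemma}

\begin{proof}
The character $\rho_\varphi$ is the semisimple character attached to the geometric conjugacy class of $(\cT,\varphi)$; see \cite[Section 10]{DL} and \cite[Section 8.4]{Ca}. Its degree is the $p'$-part of the index of a centralizer in the dual group, and this centralizer contains a torus of order $|\cT^F|$. The other assertions follow from the uniqueness of $\rho_\varphi$ and standard properties of $R_\cT^\cH$. Namely, the character formula \cite[Theorem 7.2.8]{Ca} gives the central character and $R_\cT^\cH(\beta\varphi)=\beta R_\cT^\cH(\varphi)$. Also $R_\cT^\cH(\varphi)\circ\tau=R_\cT^\cH(\varphi\circ\tau)$ by \cite[Proposition 13.22]{DM}, and $[R_\cT^\cH(\varphi),1]=[\varphi,1]$ by \cite[7.3.4 and 7.6.5]{Ca}.
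\end{proof}

The next three lemmas are elementary. The first one produces short orbits.

\begin{lemma}\label{orbit}
Let $D$ be a transitive abelian permutation group on a finite set $\Omega$, and let $\tau$ be a permutation of $\Omega$ normalizing $D$. Then $\gen{\tau}$ has an orbit whose length divides $|\Omega|$.
\end{lemma}

\begin{proof}
The group $D$ is regular. For a prime $p$, let $\Omega_p$ be the set of $D_{p'}$-orbits on $\Omega$. The natural map $\Omega\to\prod_p\Omega_p$ is a bijection commuting with $\tau$, so we may assume that $D$ is a $p$-group. By Glauberman's lemma \cite[Lemma 13.8]{Is}, $\tau_{p'}$ fixes a point. The length of the $\gen{\tau}$-orbit of this point is a power of $p$ not exceeding $|\Omega|=|D|$.
\end{proof}

The second one controls the $p$-part of a degree while keeping a prescribed character value non-zero.

\begin{lemma}\label{section}
Let $Z\leq\bZ(G)$, let $p$ be a prime, and let $y\in G$ be a $p'$-element which is not conjugate to $yz$ for any $1\neq z\in Z$. Let $P$ be an abelian $p$-subgroup of $\bC_G(y)$ and $\mu\in\Irr(ZP)$. Then there exists $\chi\in\Irr(G|\mu)$ such that $\chi(y)\neq0$ and $\chi(1)_p$ divides $|G:ZP|$.
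\end{lemma}

\begin{proof}
Put $H=ZP$, and for $\chi\in\Irr(G)$ let
\[
a_\chi=\frac1{|H|}\sum_{v\in H}\overline{\mu(v)}\,\chi(y^{-1}v).
\]
This is the trace of $y^{-1}$ on the $\mu$-eigenspace of $H$ in a module affording $\chi$. So it is an algebraic integer, and it is zero unless $\chi$ lies over $\mu$.

If $v\in H$ and $yv^{-1}$ is conjugate to $y$, then $v_p=1$. Thus $v\in Z$, and so $v=1$. The second orthogonality relation now gives $\sum_\chi a_\chi\chi(y)=|\bC_G(y)|/|H|$. The numbers $\omega_\chi=|G:\bC_G(y)|\chi(y)/\chi(1)$ are algebraic integers, and we have
\[
\sum_{\chi\in\Irr(G)}a_\chi\,\omega_\chi\,\chi(1)=|G:H|.
\]
Hence the greatest common divisor of the degrees of those $\chi$ with $a_\chi\chi(y)\neq0$ divides $|G:H|$. Among these characters, choose one with $\chi(1)_p$ minimal.
\end{proof}

The hypothesis on $y$ may fail when $o(y)$ and $|Z|$ have a common prime divisor $r$. The third lemma allows us to ignore $Z_r$ at first and to correct the central character afterwards.

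\begin{lemma}\label{twist}
Let $Z\leq\bZ(G)$, let $\lambda\in\Irr(Z)$ be faithful, and let $r$ be a prime. Suppose that $\psi\in\Irr(G)$ lies over the restriction of $\lambda$ to $Z_{r'}$, and that $\psi(y)\neq0$ for some $y\in G$ with $y_r\notin Z$.
\begin{itemize}
\item[(i)] If $\psi$ lies over $\lambda$, then $r$ divides $|G:Z|/\psi(1)$.
\item[(ii)] For every prime $p\neq r$, there exists $\chi\in\Irr(G|\lambda)$ such that $\chi(1)_p$ divides $\psi(1)$ and $r$ divides $|G:Z|/\chi(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda_0\in\Irr(Z)$ lie under $\psi$, and put $\nu=\lambda\overline{\lambda_0}$. Define a class function $\eta$ of $G$ by $\eta(g)=\nu(g_r)$ if $g_r\in Z$, and $\eta(g)=0$ otherwise. On a nilpotent subgroup $R\times Q$, where $R$ is an $r$-group and $Q$ is an $r'$-group, $|R:R\cap Z|\eta$ restricts to $(\nu_{R\cap Z})^R\times1_Q$. So $|G|_r\eta$ is a generalized character, by Brauer's characterization of characters.

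Let $f=\eta\psi$. Then $f(gz)=\lambda(z)f(g)$ for $g\in G$ and $z\in Z$, and therefore
\[
f=\sum_{\chi\in\Irr(G|\lambda)}c_\chi\,\chi,\qquad\text{where } c_\chi\in\mathbb{Z}[1/r].
\]
Since $|f|\leq|\psi|$ everywhere and $f(y)=0\neq\psi(y)$, we have $\sum c_\chi^2=[f,f]<1$. Thus every non-zero $c_\chi$ has denominator divisible by $r$.

As $\lambda$ is faithful, $Z$ acts freely by multiplication on the set of conjugacy classes on which $f$ is non-zero. Choose one class $K$ from each orbit, and let $g_K\in K$. For $\chi\in\Irr(G|\lambda)$, the function $f\overline{\chi}$ is constant on the cosets of $Z$, so
\[
c_\chi\,\frac{|G:Z|}{\chi(1)}=\sum_K f(g_K)\,\frac{|K|\,\overline{\chi(g_K)}}{\chi(1)}.
\]
This is an algebraic integer. Hence $r$ divides $|G:Z|/\chi(1)$ whenever $c_\chi\neq0$.

If $\lambda_0=\lambda$, then $\eta$ takes only the values $0$ and $1$, so $c_\psi>0$ and (i) follows. In general $\psi(1)=f(1)=\sum c_\chi\chi(1)$. So $\chi(1)_p\leq\psi(1)_p$ for some $\chi$ with $c_\chi\neq0$, which gives (ii).
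\end{proof}

Finally, we record what we need from the classification. We call a quasisimple group \emph{generic} if it is isomorphic to a central quotient of $\cG^F$, for some simple simply connected algebraic group $\cG$ and some Steinberg endomorphism $F$.

\begin{remark}\label{data}
Let $L$ be a non-generic quasisimple group with cyclic centre $Z$. Let $S=L/Z$, and let $O$ be the subgroup of $\Out(L)$ acting trivially on $Z$. The Schur multipliers and the action of outer automorphisms on them are given in \cite[Sections 5.2, 5.3, 6.1 and 6.3]{GLS}, and the element orders and centralizers below are in \cite{atlas}. One of the following holds.

\smallskip

(\textit{i}) $S=\Alt_n$ with $n\geq27$, and $|Z|\leq2$.

\smallskip

(\textit{ii}) $Z$ is a $2$-group, and either $S$ is an alternating group of degree at most $26$, a sporadic group or the Tits group, or else $Z\neq1$ and $S$ is one of
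\begin{gather*}
\PSL(3,4),\quad \PSU(6,2),\quad \Omega^+(8,2),\quad {}^2\mathrm{B}_2(8),\quad {}^2\mathrm{E}_6(2),\\
\mathrm{Sp}(6,2),\quad \mathrm{G}_2(4),\quad \mathrm{F}_4(2).
\end{gather*}
Here $O$ is a $2$-group. Indeed, $\Out(S)$ is a $2$-group except for the five groups in the first row. For those, $|\Out(S)|_{2'}=3$, and an element of order $3$ acts fixed-point-freely on the Sylow $2$-subgroup of the multiplier.

If the order of an element of $S$ is divisible by the cube of an odd prime, then either this order is $27$ and $S\in\{\mathrm{Th},\Fi_{23},\Fi_{24}',\mathrm{B},\mathrm{M}\}$, or it is $54$ and $S=\mathrm{M}$. Of these five sporadic groups only $\mathrm{B}$ has a multiplier of even order, and $\Out(\mathrm{B})=\Out(\mathrm{M})=1$.

\smallskip

(\textit{iii}) $3$ divides $|Z|$, and $S$ appears in the following table. The element orders of $S$ are the divisors of the listed numbers.
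\[
\begin{array}{l|l}
S&\text{maximal element orders}\\ \hline
\Alt_6&3,4,5\\
\PSL(3,4)&3,4,5,7\\
\PSU(4,3)&5,7,8,9,12\\ \hline
\Alt_7&4,5,6,7\\
\mathrm{G}_2(3)&7,8,9,12,13\\
\Omega(7,3)&8,12,13,14,15,18,20\\
\PSU(6,2)&7,8,10,11,12,15,18\\
{}^2\mathrm{E}_6(2)&13,16,17,18,19,20,21,22,24,28,30,33,35\\
\mathrm{M}_{22}&5,6,7,8,11\\
\mathrm{J}_3&8,9,10,12,15,17,19\\
\mathrm{McL}&8,9,11,12,14,30\\
\mathrm{Suz}&11,13,14,15,18,20,21,24\\
\mathrm{O'N}&11,12,15,16,19,20,28,31\\
\Fi_{22}&13,14,16,18,20,21,22,24,30\\
\Fi_{24}'&16,17,22,23,24,26,27,28,29,33,35,36,39,42,45,60
\end{array}
\]
For $\PSL(3,4)$, $\PSU(6,2)$ and ${}^2\mathrm{E}_6(2)$, the order of $Z$ is even because $L$ is not generic. So $O$ is a $2$-group in every row, as in (\textit{ii}). In the first three rows $O$ has exponent at most $2$; for $\PSU(4,3)$ this is because $\Out(S)\cong D_8$ acts faithfully on the subgroup $C_3\times C_3$ of the multiplier. In the other rows $O=1$, because $|\Out(S)|_2=2$ and the involutions of $\Out(S)$ invert the Sylow $3$-subgroup of the multiplier.

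We have $|Z|=3$ for $\mathrm{McL}$ and $\Fi_{24}'$, and $|Z|\in\{3,6\}$ for $\Fi_{22}$ and ${}^2\mathrm{E}_6(2)$. In these last two groups, the centralizer of an element of order $5$ is $C_5\times\mathrm{S}_5$ and $C_5\times\Alt_8$, respectively.
\end{remark}

\section{Main Results}

We first prove the statement on quasisimple groups to which everything will be reduced.

\begin{theorem}\label{quasi}
Let $L$ be a quasisimple group with centre $Z$, and let $\lambda\in\Irr(Z)$ be faithful. Let $x\in L$, and let $\sigma\in\Aut(L)$ centralize $Z\gen{x}$. Then there exists $\theta\in\Irr(L|\lambda)$ such that
\[
m_\sigma(\theta)\,\theta(1)\ \text{ divides }\ |L:Z\gen{x}|.
\]
If $x\neq1$, then $\theta$ can be chosen non-principal.
\end{theorem}

\begin{proof}
The last assertion is automatic if $Z\neq1$. Put $S=L/Z$ and $G=L\rtimes\gen{\sigma}$, and let $A=Z\gen{x}\times\gen{\sigma}$. Then $Z\leq\bZ(G)$, the subgroup $A$ is abelian, and $|G:A|=|L:Z\gen{x}|$. So the divisibility holds for a constituent $\theta$ of $\chi_L$ whenever $\chi\in\Irr(G|\lambda)$ has degree dividing $|G:A|$. We give two general criteria and then go through the classification.

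\step{1}{The theorem holds if there is a prime $p$ such that $Z$ is a $p$-group, $o(x)_{p'}$ is cube-free and coprime to $o(\sigma)$, and either $Z\gen{x_p}\neq1$ or $x=1$.}

Let $y=x_{p'}\sigma_{p'}$ and $P=A_p$. Extend $\lambda$ to $\mu\in\Irr(P)$, in such a way that $\mu$ is non-trivial on $Z\gen{x_p}$ if this group is non-trivial. Since $Z$ is a $p$-group, Lemma \ref{section} applies. It gives $\chi\in\Irr(G|\mu)$ such that $\chi(y)\neq0$ and $\chi(1)_p$ divides $|G:A|$. Let $\theta$ be an irreducible constituent of $\chi_L$. By the choice of $\mu$, it is non-principal if $x\neq1$. As $\chi(y)\neq0$, the element $y$ fixes $\theta$. Hence so does $\sigma_{p'}$, and $m_\sigma(\theta)$ is a power of $p$.

Let $r\neq p$ be a prime. If $r\nmid o(x)$, then $\chi(1)_r=\theta(1)_r$ divides $|L|_r=|G:A|_r$. If $r\mid o(x)$, then $r\nmid o(\sigma)$, so $|A|_r=o(y)_r\leq r^2$. In this case $\chi(1)_r$ divides $|G:A|$ by Lemma \ref{brauer}. Therefore $\chi(1)$ divides $|G:A|$.

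\step{2}{The theorem holds if $Z\neq1$ and $o(\sigma)\,o(xZ)$ has the form $p^a$ or $p^ar$, where $p$ and $r$ are distinct primes and $a\geq0$.}

Note that $o(\sigma)\,o(xZ)=|A:Z|$, and let $P=A_p$. If $|A:Z|=p^a$, then Lemma \ref{section} with $y=1$ gives $\chi\in\Irr(G|\lambda)$ such that $p^a$ divides the integer $|G:Z|/\chi(1)$, as required.

Suppose that $|A:Z|=p^ar$, and choose an $r$-element $y\in A\setminus Z$. We apply Lemma \ref{section} with $Z_{r'}$ in place of $Z$. It gives $\psi\in\Irr(G)$, lying over the restriction of $\lambda$ to $Z_{r'}$, such that $\psi(y)\neq0$ and $\psi(1)_p$ divides $|G:A|$. By Lemma \ref{twist}(ii), there exists $\chi\in\Irr(G|\lambda)$ such that both $p^a$ and $r$ divide $|G:Z|/\chi(1)$. Hence $\chi(1)$ divides $|G:A|$.

\step{3}{The theorem holds if $L$ is generic.}

Write $L=\cG^F/Z_0$, where $\cG$ is simple and simply connected in characteristic $p$. Then $\cG^F$ is perfect, and $Z=\bZ(\cG)^F/Z_0$ is a $p'$-group. If $Z=1$ and $x$ is a $p$-element, then Step (1) applies. So we may assume that $Z\gen{x_{p'}}\neq1$. Let $s$ be the semisimple part of a preimage of $x$ in $\cG^F$, and let $B=\bZ(\cG)^F\gen{s}$. Then $B/Z_0=Z\gen{x_{p'}}$. Fix a non-principal extension $\nu$ of $\lambda$ to $B/Z_0$, and view it as a character of $B$.

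Every automorphism of $S$ is induced by a bijective endomorphism of $\cG$ commuting with $F$ (see \cite[Theorems 2.5.1 and 2.5.4]{GLS}). Choose one which agrees with $\sigma$ on $S$. As $\cG^F$ is perfect, it induces $\sigma$ on $L$, and we denote it by $\sigma$ too. It acts trivially on $B/Z_0$. In particular it fixes $\nu$, and $\sigma(s)\in s\bZ(\cG)$. So $\sigma$ stabilizes the connected reductive group $\cC=\bC_\cG(s)^\circ$.

Let $\cT$ be an $F$-stable maximal torus of an $F$-stable Borel subgroup of $\cC$. Such tori are permuted by $\sigma$, and they form a single $\cC^F$-conjugacy class. Composing $\sigma$ with conjugation by an element of $\cC^F$ changes neither its action on $B$ nor its action on $\Irr(\cG^F)$. So we may assume that $\sigma(\cT)=\cT$. Note that $\cT$ is a maximal torus of $\cG$, and that $B\leq T=\cT^F$.

The group $\Irr(T/B)$ acts regularly on the set of extensions of $\nu$ to $T$, and $\sigma$ normalizes this action. By Lemma \ref{orbit}, there is an extension $\varphi$ such that
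\[
a=m_\sigma(\varphi)\ \text{ divides }\ |T:B|.
\]
Let $\tau=\sigma^a$. We embed $\cG$ as the derived subgroup of
\[
\cH=(\cG\times\cT)/\{(z,z^{-1})\mid z\in\bZ(\cG)\},
\]
which is a connected reductive group with connected centre. Since $F$ and $\tau$ stabilize $\cT$, they extend to commuting endomorphisms of $\cH$ by acting on both factors. They stabilize the maximal torus $\widetilde{\cT}=\cT\bZ(\cH)$, and we have $\cH^F=\cG^F\widetilde{\cT}^F$ and $\cG^F\cap\widetilde{\cT}^F=T$.

Extend $\varphi$ to $\widetilde\varphi\in\Irr(\widetilde{\cT}^F)$, and let $\rho=\rho_{\widetilde\varphi}$ be as in Lemma \ref{DL}. Since $\tau$ fixes $\varphi$, we have $\widetilde\varphi\circ\tau=\beta\widetilde\varphi$ for some $\beta\in\Irr(\cH^F/\cG^F)$. Hence $\rho\circ\tau=\beta\rho$, by Lemma \ref{DL}(ii) and (iii). So $\tau$ permutes the set $\Omega$ of irreducible constituents of the restriction of $\rho$ to $\cG^F$. The abelian group $\cH^F/\cG^F$ is transitive on $\Omega$, and $\tau$ normalizes its action. A second application of Lemma \ref{orbit} gives $\theta\in\Omega$ such that $m_\tau(\theta)$ divides $|\Omega|$.

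By Clifford's theorem, $|\Omega|\theta(1)$ divides $\rho(1)$. By Lemma \ref{DL}(i), $\rho(1)$ divides $|\cG^F:T|_{p'}$, and $\theta$ may be viewed as a member of $\Irr(L|\lambda)$. Since $m_\sigma(\theta)$ divides $a\,m_\tau(\theta)$, we conclude that $m_\sigma(\theta)\theta(1)$ divides
\[
|T:B|\,|\cG^F:T|_{p'}=|L:Z\gen{x}|_{p'}.
\]
Finally, suppose that $\theta$ is principal. Then $\rho\in\Irr(\cH^F/\cG^F)$, and Lemma \ref{DL}(iii) shows that $\widetilde\varphi$ is the restriction of $\rho$. So $\varphi$ is principal, contrary to the choice of $\nu$.

\step{4}{The theorem holds in case (\textit{i}) of Remark \ref{data}.}

Here $S=\Alt_n$ with $n\geq27$. Assume first that $Z=1$. By Step (1), we may assume that $o(x)$ has at least two prime divisors. The numbers $o(x)_r$, for the primes $r$ dividing $o(x)$, are then distinct integers between $2$ and $n-2$. At most two of these numbers and $n-1$ are even, so there is a further even number which is at most $n$. Hence $2(n-1)o(x)$ divides $n!$, and we may take for $\theta$ the $\Aut(S)$-invariant character of degree $n-1$.

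Now assume that $|Z|=2$. A double cover of $\mathrm{S}_n$ contains $L$ and induces all of its automorphisms. It has a faithful irreducible character of degree $2^{\lfloor(n-1)/2\rfloor}$, namely a basic spin character \cite{Sc}. If $\theta\in\Irr(L)$ lies under it, then $m_\sigma(\theta)\theta(1)$ divides $2^{\lfloor(n-1)/2\rfloor}$. This is enough, because
\[
|S|_2\geq2^{\lfloor n/2\rfloor+\lfloor n/4\rfloor-1}\qquad\text{and}\qquad o(xZ)_2\leq n\leq2^{\lfloor n/4\rfloor-1}.
\]

\step{5}{The theorem holds in cases (\textit{ii}) and (\textit{iii}) of Remark \ref{data}.}

The number $m_\sigma(\theta)$ depends only on the image of $\gen{\sigma}$ in $\Out(L)$, and this image lies in the $2$-group $O$. Replacing $\sigma$ by a power, we may assume that $\sigma$ is a $2$-element, and that $\sigma=1$ if $O=1$. Put $e=o(xZ)$.

$\bullet$ Suppose that (\textit{ii}) holds and that $e_{2'}$ is cube-free. If $Z\neq1$ or $x=1$, then Step (1) applies with $p=2$. Otherwise it applies with $p$ the smallest prime divisor of $e$.

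$\bullet$ Suppose that (\textit{ii}) holds and that $e_{2'}$ is not cube-free. If $Z\neq1$, then $S=\mathrm{B}$, $\sigma=1$ and $e=27$, so Step (2) applies. If $Z=1$, then either $e=27$, or $e=54$ and $\sigma=1$. In both cases Step (1) applies with $p=3$.

$\bullet$ Suppose that (\textit{iii}) holds and that $S$ is $\Alt_6$, $\PSL(3,4)$ or $\PSU(4,3)$. If $e\neq9$, then $e_{2'}$ is $1$ or a prime, and Step (2) applies with $p=2$. Let $e=9$, so that $S=\PSU(4,3)$. Since $O$ has exponent at most $2$, the automorphism $\sigma^2$ is induced by a $2$-element of $\bC_S(xZ)$. As $S$ has no element of order $18$, we get $\sigma^2=1$. So Step (2) applies with $p=3$.

$\bullet$ Suppose that (\textit{iii}) holds and that $S$ is any other group in the table. Then $\sigma=1$. By Step (2) and the table, we may assume that $e\in\{30,36,42,60\}$. Then $e_{3'}$ is cube-free, so Step (1) applies with $p=3$ if $|Z|=3$. We are left with the case where $|Z|=6$, $e=30$, and $S$ is $\Fi_{22}$ or ${}^2\mathrm{E}_6(2)$.

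Let $y=x_{2'}$ and $C/Z=\bC_S(x_5Z)$. The group $C/Z$ is $C_5\times\mathrm{S}_5$ or $C_5\times\Alt_8$, so its Schur multiplier is a $2$-group. Hence $C'\cap Z$ is a $2$-group. Suppose that $y^c=yz$ with $c\in L$ and $z\in Z$. Then $z$ has odd order. Also $y,c\in C$, so that $z=[y,c]\in C'\cap Z$. Therefore $z=1$. We may thus apply Lemma \ref{section} to $L$, with $p=2$ and $P=\gen{x_2}$. It gives $\theta\in\Irr(L|\lambda)$ such that $\theta(y)\neq0$ and $|S|/\theta(1)$ is even. By Lemma \ref{twist}(i), both $3$ and $5$ divide $|S|/\theta(1)$. So $\theta(1)$ divides $|S|/30=|L:Z\gen{x}|$, and the proof is complete.
\end{proof}

We now pass from one simple group to the sections which occur in an induction.

\begin{lemma}\label{chief}
Let $Z\leq\bZ(G)$, and let $\lambda\in\Irr(Z)$ be faithful. Let $Z\leq M\leq G$, let $g\in G$ normalize $M$, and let $x\in\bC_M(g)$. Suppose that $M/Z$ is abelian, or is a direct product of non-abelian simple groups which are permuted transitively by $\gen{g}$. Then there exists $\theta\in\Irr(M|\lambda)$ such that $m_g(\theta)\theta(1)$ divides $|M:Z\gen{x}|$. If $x\neq1$, then $\theta$ can be chosen non-principal.
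\end{lemma}

\begin{proof}
Assume first that $M/Z$ is abelian. Then $B=Z\gen{x}$ is an abelian normal subgroup of $M$ centralized by $g$. Extend $\lambda$ to $\nu\in\Irr(B)$, with $\nu$ non-principal if $x\neq1$, and let $\Omega=\Irr(M|\nu)$. For $\theta\in\Omega$, every member of $\Omega$ is a constituent of $(\theta_B)^M=\sum_{\beta\in\Irr(M/B)}\beta\theta$. So $\Irr(M/B)$ acts transitively on $\Omega$ by multiplication. It follows that the members of $\Omega$ have the same degree and the same multiplicity in $\nu^M$, and hence that $|\Omega|\theta(1)$ divides $|M:B|$. By Lemma \ref{orbit}, we can choose $\theta\in\Omega$ such that $m_g(\theta)$ divides $|\Omega|$.

Now let $M/Z=M_0/Z\times\dots\times M_{k-1}/Z$, where $S=M_0/Z$ is non-abelian simple and $M_i=M_0^{g^i}$, with indices taken modulo $k$. The group $L=M_0'$ is quasisimple with centre $L\cap Z$, and $M_0=LZ$. Moreover, $M$ is the central product of the $M_i$ over $Z$. Put $h=g^k$.

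Let $u\in L$ map to the component of $xZ$ in $S$. Since $g$ centralizes $x$, we have $x\in wZ$, where $w=u\,u^g\cdots u^{g^{k-1}}$. So $w^g=w$. As distinct $M_i$ commute, this gives $u^h=u$. Also $o(uZ)=o(xZ)$. Apply Theorem \ref{quasi} to $L$, the element $u$ and the automorphism induced by $h$, and extend the resulting character to $\theta_0\in\Irr(M_0|\lambda)$. This extension is unique. Hence, writing $n=m_h(\theta_0)$, we see that
\[
n\,\theta_0(1)\ \text{ divides }\ |S|/o(xZ).
\]
We may also assume that $\theta_0$ is non-principal if $x\neq1$.

For $j\in\mathbb{Z}/kn\mathbb{Z}$, let $\theta_j=\theta_0^{g^j}\in\Irr(M_j|\lambda)$. If a subset $J$ of $\mathbb{Z}/kn\mathbb{Z}$ maps bijectively onto $\mathbb{Z}/k\mathbb{Z}$, then the central product of the $\theta_j$ with $j\in J$ is a character $\theta_J\in\Irr(M|\lambda)$. It has degree $\theta_0(1)^k$, and $\theta_J^g=\theta_{J+1}$.

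Write $k=ab$, where $b$ is the largest divisor of $k$ coprime to $n$. The subgroup of $\mathbb{Z}/kn\mathbb{Z}$ generated by $an$ has order $b$. It maps injectively into $\mathbb{Z}/k\mathbb{Z}$, because the kernel of the reduction has order $n$. So we can choose $J$ to be a union of cosets of this subgroup. For $\theta=\theta_J$, the number $m_g(\theta)$ then divides $an$. Every prime divisor of $a$ divides $n$, and occurs in $a$ with exponent at most $k-1$. Thus $a$ divides $n^{k-1}$. Therefore $m_g(\theta)\theta(1)$ divides $(n\theta_0(1))^k$, which divides $|S|^k/o(xZ)=|M:Z\gen{x}|$.
\end{proof}

Before proving Theorem \ref{relative}, we note what it gives when $g$ does not fix $\theta$. If $m=m_g(\theta)$, then $N\gen{g^m}$ is the inertia group of $\theta$ in $N\gen{g}$, and so it has index $m$ there. The theorem applied to $g^m$ therefore yields $\chi\in\Irr(G|\theta)$ such that
\begin{equation}\label{general}
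\chi(1)\ \text{ divides }\ |G:N\gen{g}|\;m_g(\theta)\,\theta(1).
\end{equation}

\medskip

{\bf Proof of Theorem \ref{relative}.}
We use induction on $|G:N|$, the case $G=N$ being trivial. By the Clifford correspondence, we may assume that $\theta$ is $G$-invariant. By Lemma \ref{triple}, we may then assume that $N=Z$ is central in $G$ and that $\theta=\lambda$ is faithful. Let $M/Z$ be a minimal normal subgroup of $G/Z$, and write $M\cap\gen{g}=\gen{x}$. We claim that there exists $\xi\in\Irr(M|\lambda)$ such that
\[
m_g(\xi)\,\xi(1)\ \text{ divides }\ |M\gen{g}:Z\gen{g}|=|M:Z\gen{x}|.
\]
If $M\gen{g}<G$, then by induction some member of $\Irr(M\gen{g}|\lambda)$ has degree dividing this index, and we take $\xi$ under it. If $M\gen{g}=G$, then either $M/Z$ is abelian or $\gen{g}$ permutes its simple factors transitively, and the claim follows from Lemma \ref{chief}.

Since $|G:M|<|G:Z|$, induction allows us to use \eqref{general} for $M$ and $\xi$. We obtain $\chi\in\Irr(G|\xi)\subseteq\Irr(G|\lambda)$ whose degree divides
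\[
|G:M\gen{g}|\,|M\gen{g}:Z\gen{g}|=|G:Z\gen{g}|.
\]
This proves the theorem. \qed

\bigskip

{\bf Proof of the Main Theorem.}
We use induction on $|G|$, and we may assume that $G\neq1$. Suppose that $1\neq K\unlhd G$ and $K\cap\gen{g}=1$. Then $o(gK)=o(g)$, and a character of $G/K$ which works for $gK$ also works for $g$. So we may assume that every minimal normal subgroup of $G$ meets $\gen{g}$ non-trivially. Let $N$ be the socle of $G$, and write $N\cap\gen{g}=\gen{x}$.

\step{1}{$N$ is the direct product of all the minimal normal subgroups of $G$.}

For each prime $p$, a minimal normal $p$-subgroup of $G$ contains the unique subgroup of order $p$ in $\gen{g}$. So there is at most one of them, and the product of the abelian minimal normal subgroups is direct. The other minimal normal subgroups have trivial centre, and the assertion follows.

\step{2}{There exists $\theta\in\Irr(N)$ such that $m_g(\theta)\theta(1)$ divides $|N:\gen{x}|$, and $\ker\theta$ contains no minimal normal subgroup of $G$.}

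Write $N=U_1\times\dots\times U_t$, where each $U_i$ is either an abelian minimal normal subgroup of $G$ or the product of a $\gen{g}$-orbit of non-abelian simple factors of $N$. Write $x=x_1\cdots x_t$ with $x_i\in U_i$. Since $g$ normalizes every $U_i$ and centralizes $x$, it centralizes every $x_i$. By Lemma \ref{chief} with $Z=1$, there exists $\theta_i\in\Irr(U_i)$ such that $m_g(\theta_i)\theta_i(1)o(x_i)$ divides $|U_i|$, and $\theta_i$ is non-principal if $x_i\neq1$.

Let $\theta=\theta_1\times\dots\times\theta_t$. Since $m_g(\theta)$ divides $\prod m_g(\theta_i)$ and $o(x)$ divides $\prod o(x_i)$, the number $m_g(\theta)\theta(1)o(x)$ divides $|N|$. Now let $M$ be a minimal normal subgroup of $G$. By Step (1), it is the product of some of the $U_i$. It contains a non-trivial power of $x$, so $x_i\neq1$ for some $U_i\leq M$. Hence $M\nleq\ker\theta$.

\step{3}{Conclusion.}

By \eqref{general} and Step (2), there exists $\chi\in\Irr(G|\theta)$ whose degree divides
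\[
|G:N\gen{g}|\,|N:\gen{x}|=|G:\gen{g}|.
\]
Since $N\cap\ker\chi\leq\ker\theta$, the kernel of $\chi$ contains no minimal normal subgroup of $G$. Thus $\chi$ is faithful, and $\cod(\chi)=|G|/\chi(1)$ is divisible by $o(g)$. \qed

\end{document}
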